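\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SF}{\mathbb{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp conditions for dead cores]{Sharp integral conditions for dead cores and unique continuation of vector valued minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a vector valued minimizer of a semilinear elliptic energy can have a dead core. For nonnegative scalar solutions, and a potential of size $G(|u|)$ near its zero, the classical criterion is the convergence of $\int_0G^{-1/2}$. We show that for systems this condition is not necessary. When the number of components is not restricted, the exact criterion is the convergence of $\int_0G(s)^{-1/2}|\log s|^{-\theta}\dd s$, with $\theta=1/2$ for general potentials and $\theta=1/4$ for convex ones. If the integral diverges, every minimizer has the strong unique continuation property. For $\theta=1/2$ this holds even when the potential is merely measurable. If the integral converges, we construct a potential comparable to $G$ and a smooth minimizer whose zero set is a disc.\\

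\textbf{MSC2020}: Primary 35B60; 35J50; Secondary 35B50.
\textbf{Keywords}: dead core, vector valued minimizer, unique continuation, strong maximum principle, Carleman estimate.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the zero set of the \emph{vector valued minimizers} of
\begin{equation}\label{ene}
E_\omega(v):=\int_\omega\Big[\frac12|\nabla v|^2+W(v)\Big]\dd x,\qquad v\in W^{1,2}(\omega;\R^m),\quad\omega\subset\R^n,
\end{equation}
where $W\geq0$ and $W(0)=0$. We ask for which potentials a nontrivial minimizer can have a \emph{dead core}, that is, vanish on a nonempty open set.

For nonnegative scalar solutions the answer is classical. Let $W\in C^1([0,q])$ be convex and positive on $(0,q]$, with $W(0)=W'(0)=0$. Then $\Delta u=W'(u)$ has nonnegative solutions with a dead core if and only if
\begin{equation}\label{vaz}
\int_0\frac{\dd s}{\sqrt{W(s)}}<\infty .
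\end{equation}
When the integral diverges, the strong maximum principle holds (cf. \cite{benilan,vaz,pucci}).

For systems, Smyrnelis \cite{smy} obtained one half of this statement from a comparison principle. He considered lower semicontinuous potentials which are monotone along rays (cf. $\mathbf{H_1}$-$\mathbf{H_3}$ below), and proved that minimizers vanish far from the boundary if the radial part of $W$ satisfies \eqref{vaz}. The resulting free boundaries have been studied for power-like potentials in \cite{agz,agez,djs}. In the converse direction, \cite[Proposition 2.5]{smy} excludes dead cores only for scalar minimizers with positive boundary values. A vector valued map may have isolated zeros, so the converse is really a problem of \emph{unique continuation}. For rough potentials there is not even an Euler--Lagrange equation with which to study it.

We solve this problem, and the answer is not given by \eqref{vaz}. In the model case where $W$ is comparable to $|u|^2|\log|u||^\alpha$ near $0$, our results read as follows.
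\begin{center}
\begin{tabular}{l|c}
class of potentials & dead cores occur in the class iff\\ \hline
$g(u/|u|)\,|u|^2|\log|u||^\alpha$, $\ 0<g\in C^1$ & $\alpha>2$\\
convex & $\alpha>3/2$\\
satisfying $\mathbf{H_1}$-$\mathbf{H_3}$, or just Borel & $\alpha>1$
\end{tabular}
\end{center}
Only the first line agrees with \eqref{vaz}. At and below each threshold, a nontrivial minimizer cannot vanish to infinite order at any point, whatever the dimensions. The examples for the last two lines exist for $n\geq2$ and $m\geq8$.

Let us indicate the earlier work on which we draw. Linear elliptic equations with H\"older coefficients can have solutions that die out by passing to ever higher Fourier modes, as Pli\'s \cite{plis} and Miller \cite{miller} showed. Meshkov \cite{meshkov} used such a cascade to construct a solution of $|\Delta u|\leq C|u|$ decaying like $\exp(-|x|^{4/3})$, and proved that this rate is optimal (see also \cite{bk}). The same scaling produces the exponent $3/2$ in the control of semilinear heat equations \cite{fcz}, where the underlying linear estimate is optimal for systems \cite{dzz}. Theorem \ref{th2} (i) below is an endpoint result in this circle of ideas. In those counterexamples the equation is linear, and its coefficients are functions of $x$ chosen to fit the solution. In ours, the cascade has to be produced by an autonomous gradient system, and it has to minimize the energy. We achieve this by letting three active modes determine the phase of the next one.

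On the side of uniqueness, we use convexified Carleman weights, a standard tool (cf. \cite{kt}), together with the harmonic replacements used by Giaquinta and Giusti \cite{gg} for nondifferentiable functionals. Unique continuation for sublinear equations with the opposite sign was established in \cite{sw,ruland}, and for differentiable functionals with nonlinear dependence on the gradient in \cite{fsv}. To our knowledge, Theorem \ref{th1} (i) is new even for measurable potentials with $|W(u)|\leq C|u|^2$.

\section{Main results}

Let $\Omega\subset\R^n$, $n\geq2$, be open and connected. Let $0<q\leq1$, and let $W$ be a bounded Borel function on $\overline{B_q}\subset\R^m$. As in \cite{smy}, a map $u\in W^{1,2}_{\mathrm{loc}}(\Omega;\R^m)$ with $|u|\leq q$ is a \emph{local minimizer} if $E_\omega(u)\leq E_\omega(v)$ for every Lipschitz open set $\omega\subset\subset\Omega$ and every $v\in u+W^{1,2}_0(\omega;\R^m)$ with $|v|\leq q$. The hypotheses of \cite{smy} are:
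\begin{itemize}
\item[$\mathbf{H_1}$] $W$ is nonnegative and vanishes at $0$;
\item[$\mathbf{H_2}$] $W$ is bounded and lower semicontinuous;
\item[$\mathbf{H_3}$] for some nondecreasing, lower semicontinuous $W_{\mathrm{rad}}\geq0$, the function $W(U)-W_{\mathrm{rad}}(|U|)$ is nonnegative and nondecreasing along each ray from $0$.
\end{itemize}
Our examples satisfy them, while our uniqueness results do not need $\mathbf{H_3}$.

We measure the size of $W$ by a function
\[
G(s)=s^2\Lambda(|\log s|),\quad 0<s\leq1,\qquad G(0)=0.
\]
We call $G$ \emph{admissible} if $\Lambda:[0,\infty)\to[1,\infty)$ is smooth, nondecreasing, and
\begin{equation}\label{adm}
|\Lambda^{(i)}(\ell)|\leq C_i(1+\ell)^{-i}\Lambda(\ell),\qquad i\geq1.
\end{equation}
Then $\Lambda(\lambda\ell)\leq\lambda^{C_1}\Lambda(\ell)$ for $\lambda\geq1$. Conversely, every nondecreasing $\Lambda\geq1$ with $\Lambda(2\ell)\leq C\Lambda(\ell)$ is comparable to a function of this kind, as one sees by averaging its dilates. We set
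\begin{equation}\label{itheta}
I_\theta(G):=\int_0^{1/e}\frac{\dd s}{\sqrt{G(s)}\,|\log s|^\theta}=\int_1^\infty\frac{\dd\ell}{\ell^\theta\sqrt{\Lambda(\ell)}} .
\end{equation}
Thus \eqref{vaz} corresponds to $I_0(G)<\infty$.

A map $u$ \emph{vanishes to infinite order} at $x_0$ if $\int_{B_r(x_0)}|u|^2=O(r^k)$ as $r\to0$, for every $k$. It has the \emph{strong unique continuation property} if either $u\equiv0$, or $u$ vanishes to infinite order at no point of $\Omega$.

By a \emph{dead core minimizer} we mean a map $u\in C^\infty(\overline{B_R};\overline{B_q})$, defined on a disc $B_R\subset\R^2$ with $R>1$, such that
\begin{itemize}
\item $u$ is the only minimizer of $E_{B_R}$ among the maps with values in $\overline{B_q}$ and with the same boundary data;
\item $u(x)=0$ if and only if $|x|\leq1$.
\end{itemize}
Adding dummy variables gives a local minimizer with a dead core in every dimension $n\geq2$.

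\begin{theorem}[General potentials]\label{th1}
Let $G$ be admissible.
\begin{itemize}
\item[(i)] If $I_{1/2}(G)=\infty$, and $W$ is a Borel function with $|W(U)|\leq CG(|U|)$, then every local minimizer has the strong unique continuation property. The same holds for Borel potentials $W(x,U)$ obeying this bound.
\item[(ii)] If $I_{1/2}(G)<\infty$ and $m\geq8$, then for some $q>0$ there is a Lipschitz potential on $\overline{B_q}$, satisfying $\mathbf{H_1}$-$\mathbf{H_3}$ and $\frac14G(|U|)\leq W(U)\leq2G(|U|)$, which has a dead core minimizer.
\end{itemize}
\end{theorem}

\begin{theorem}[Convex potentials]\label{th2}
Let $G$ be admissible.
\begin{itemize}
\item[(i)] If $I_{1/4}(G)=\infty$, then every $u\in W^{2,2}_{\mathrm{loc}}(\Omega;\R^m)$ satisfying
\begin{equation}\label{ineq}
|u|\leq1,\qquad|\Delta u|\leq CG(|u|)/|u|\quad\text{a.e.}
\end{equation}
(the quotient being $0$ where $u=0$) has the strong unique continuation property. So does every local minimizer for a convex potential $W\leq CG(|\cdot|)$ satisfying $\mathbf{H_1}$-$\mathbf{H_2}$.
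\item[(ii)] If $I_{1/4}(G)<\infty$, $m\geq8$ and $0<\delta<\frac12$, then for some $q>0$ there is a convex potential $W\in C^1(\overline{B_q})\cap C^\infty(\overline{B_q}\setminus\{0\})$ which has a dead core minimizer solving $\Delta u=\nabla W(u)$. It satisfies $\mathbf{H_1}$-$\mathbf{H_3}$, $\frac14G(|U|)\leq W(U)\leq G(|U|)$, and
\begin{equation}\label{hess}
(1-\delta)\,\mathrm{Id}\leq\frac{D^2W(U)}{\Lambda(|\log|U||)}\leq(1+\delta)\,\mathrm{Id},\qquad U\neq0.
\end{equation}
\end{itemize}
\end{theorem}

The potentials in these examples have an anisotropy which keeps changing as $|U|\to0$. When the anisotropy is frozen, the classical criterion is restored.

\begin{proposition}\label{prop}
Let $W\in C^1(\overline{B_q})$ satisfy $\mathbf{H_1}$ and
\[
2W(U)-U\cdot\nabla W(U)\leq CG_1(|U|),
\]
where $G_1$ is admissible and $I_{1/2}(G_1)=\infty$. Then every weak solution of $\Delta u=\nabla W(u)$, and every local minimizer, has the strong unique continuation property.
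\end{proposition}

\begin{remark}
Let $W(U)=g(U/|U|)G(|U|)$, where $0<g\in C^1(\SF^{m-1})$ and $G$ is admissible. Then $2W-U\cdot\nabla W=g|U|^2\Lambda'$. If $\Lambda(\ell)/(1+\ell)$ is nondecreasing and $I_0(G)=\infty$, Proposition \ref{prop} applies with $G_1=G/(1+|\log s|)$. It also applies, with $G_1=s^2$, if $\Lambda'$ is bounded. On the other hand, if $I_0(G)<\infty$ and $q$ is small, minimizers in large balls have dead cores by \cite[Theorem 2.4]{smy}. This gives the first line of the table.
\end{remark}

\begin{remark}
Theorem \ref{th2} gives the exact analogue of Osgood's uniqueness criterion for systems $\Delta u=f(u)$. Suppose that $f$ has modulus of continuity $CG(s)/s$. If $I_{1/4}(G)=\infty$, two bounded solutions which agree on a nonempty open set are equal, by (i) applied where their difference is small. If $I_{1/4}(G)<\infty$, this fails for the monotone gradient field $f=\nabla W$ of (ii), which has that modulus by \eqref{hess}.
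\end{remark}

\begin{remark}
Unlike the dead cores of \cite{smy}, ours are obtained for particular boundary data. We do not know the thresholds for $m\leq7$.
\end{remark}

The uniqueness statements are proved in section \ref{sec3}, and the examples are constructed in section \ref{sec4}. Section \ref{sec5} contains the Carleman estimate and the weights used in section \ref{sec3}.

\section{Proofs of Theorems \ref{th1} (i) and \ref{th2} (i), and Proposition \ref{prop}}\label{sec3}

We may replace $\Lambda$ by the comparable function $C\Lambda(\ell_0+\cdot)$. Hence we assume that the constants $C$ in the hypotheses equal $1$, and that $\Lambda'\leq\Lambda$. Then $G(s)$ and $G(s)/s$ are nondecreasing. Distinguishing the cases $s\geq e^{-2\varphi}$ and $s<e^{-2\varphi}$, we get for $s\in(0,1]$ and $\varphi\geq0$:
\begin{equation}\label{split}
G(s)\leq C\Lambda(\varphi)(s^2+e^{-4\varphi}),\qquad G(s)/s\leq C\Lambda(\varphi)(s+e^{-2\varphi}).
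\end{equation}

The hypotheses are preserved by the changes of variable $x\mapsto x_0+rx$, $r\leq1$. Therefore it is enough to prove the following claim: \emph{if $B_2\subset\Omega$ and $u$ vanishes to infinite order at $0$, then $u=0$ in $B_{e^{-4}}$}. Indeed, the set of points of infinite order is then open and closed in $\Omega$.

We put $p=1$ in the setting of Theorem \ref{th1} (i), and $p=2$ in that of \eqref{ineq}. We write $t=-\log|x|$. Given $A\geq1$ and a large $\tau$, let $\varphi(t)$, $t\geq0$, be the weight of Lemma \ref{weight}. It solves
\begin{equation}\label{ode}
\varphi''\,(\varphi')^{2p-2}=A\big(e^{-2t}\Lambda(\varphi)\big)^p,\qquad\varphi(0)=0,\quad\varphi'(0)=\tau .
\end{equation}
Constants denoted by $C$ do not depend on $A$ or $\tau$. We set
\[
\dd\mu:=e^{2\varphi}|x|^{-2}\dd x,\qquad X:=\int_{B_1}\varphi''\varphi'^2\big(|u|^2+e^{-4\varphi}\big)\dd\mu .
\]
Since $\varphi'$ and $\varphi''$ are bounded and $u$ vanishes to infinite order, both $X$ and $\int_{B_1}|u|^2\dd\mu$ are finite.

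The first lemma replaces the missing Euler--Lagrange equation.

\begin{lemma}\label{repl}
If $A$ is large, there is a map $\tilde u\in W^{2,2}_{\mathrm{loc}}(\{t>1/2\};\R^m)$ such that
\begin{equation}\label{tilde}
\int_{\{t>1/2\}}\big(|x|^4|\Delta\tilde u|^2+\varphi'^4|\tilde u-u|^2\big)\dd\mu\leq\frac CA\,X .
\end{equation}
\end{lemma}

\begin{proof}
If $p=2$, we take $\tilde u=u$ and use \eqref{ineq}, \eqref{split} and \eqref{ode}.

Let $p=1$. By \eqref{wprop}, the function $r(x):=|x|/(100\varphi')$ is $\frac1{100}$-Lipschitz. Hence (cf. \cite[Section 1.4]{hor}) we can find balls $B^j=B_{r_j}(x_j)\subset B_1\setminus\{0\}$, with $r_j=r(x_j)$ and overlap bounded in terms of $n$, and functions $0\leq\chi_j\in C^\infty_c(B^j)$ such that
\[
\sum_j\chi_j=1\ \text{ on }\{t\geq1/2\},\qquad|D^i\chi_j|\leq Cr_j^{-i}\quad(i\leq2).
\]
On $B^j$, each of $|x|$, $\varphi'$, $e^\varphi$, $\Lambda(\varphi)$ and $\varphi''$ is comparable to its value at $x_j$. Let $\Lambda_j$ be the value of $\Lambda(\varphi)$ at $x_j$. By \eqref{ode} and \eqref{wprop},
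\begin{equation}\label{small}
r_j^2\Lambda_j\leq\frac{C\varphi''}{A\varphi'^2}\leq\frac CA\quad\text{on }B^j.
\end{equation}

Let $h_j$ be the harmonic map in $B^j$ with the boundary values of $u$. Since $|h_j|\leq q$, minimality and \eqref{split} give
\begin{align*}
\frac12\int_{B^j}|\nabla(h_j-u)|^2&\leq\int_{B^j}\big(G(|h_j|)+G(|u|)\big)\\
&\leq C\Lambda_j\int_{B^j}\big(|h_j-u|^2+|u|^2+e^{-4\varphi}\big).
\end{align*}
For large $A$, the first term on the right is absorbed by Poincar\'e's inequality and \eqref{small}. Thus
\begin{equation}\label{loc}
\int_{B^j}\big(r_j^2|\nabla(h_j-u)|^2+|h_j-u|^2\big)\leq\frac CA\int_{B^j}\frac{\varphi''}{\varphi'^2}\big(|u|^2+e^{-4\varphi}\big).
\end{equation}
Set $\tilde u:=\sum\chi_jh_j$. On $\{t>1/2\}$ we have $\tilde u-u=\sum\chi_j(h_j-u)$ and
\[
\Delta\tilde u=\sum_j\big[2\nabla(h_j-u)\nabla\chi_j+(h_j-u)\Delta\chi_j\big].
\]
Since $|x|/r_j$ is comparable to $\varphi'$ on $B^j$, we obtain \eqref{tilde} by multiplying \eqref{loc} by the value of $\varphi'^4e^{2\varphi}|x|^{-2}$ at $x_j$, and summing over $j$.
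\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} (i) and \ref{th2} (i)]
By \eqref{tilde}, $|\tilde u|^2+|x|^4|\Delta\tilde u|^2$ is $\mu$-integrable near $0$. So is $|x|^2|\nabla\tilde u|^2$, by Caccioppoli's inequality on dyadic annuli and the boundedness of $\varphi'$. Let $\chi(t)$ be a smooth cutoff equal to $0$ for $t\leq1$ and to $1$ for $t\geq2$. After cutting off near the origin and passing to the limit, we can apply Lemma \ref{carl} to $\chi\tilde u$:
\[
\int_{\{t>2\}}\varphi''\varphi'^2|\tilde u|^2\dd\mu\leq\frac CAX+C\int_{\{1<t<2\}}\big(|\tilde u|^2+|\nabla\tilde u|^2\big)\dd\mu .
\]
By Caccioppoli's inequality with the weight $e^{2\varphi}$, the last integral is at most
\[
C\int_{\{1/2<t<3\}}\big(\varphi'^2|\tilde u|^2+|\Delta\tilde u|^2\big)\dd\mu .
\]
We now use \eqref{tilde} and $\varphi''\leq\varphi'^2$ to return to $u$, and find
\[
X\leq\frac CAX+C\int_{\{0<t<3\}}\varphi'^4|u|^2\dd\mu+C\int_0^\infty\varphi'^4e^{-2\varphi}\dd t .
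\]
Fix $A\geq2C$. By \eqref{wint} and $|u|\leq1$, we get $X\leq C_A\varphi'(3)^4e^{2\varphi(3)}$. On the other hand, $\varphi''\varphi'^2\geq|x|^4$ by \eqref{ode}, and $\varphi(4)\geq\varphi(3)+\varphi'(3)$ by convexity. Hence
\[
\int_{\{t>4\}}|x|^2|u|^2\dd x\leq e^{-2\varphi(4)}X\leq C_A\varphi'(3)^4e^{-2\varphi'(3)} .
\]
Since $\varphi'(3)\geq\tau$, the claim follows by letting $\tau\to\infty$.

It remains to treat a local minimizer $u$ for a convex potential. It is continuous (cf. \cite[Lemma 4.2]{smy}). For $s<q/2$, the Lipschitz constant of $W$ on $B_s$ is at most $G(2s)/s$. Thus, on any ball where $\sup|u|<s$, minimality gives
\[
\Big|\int\nabla u\cdot\nabla\xi\Big|\leq\frac{G(2s)}s\int|\xi|
\]
for all test maps $\xi$. Shrinking the balls, we see that \eqref{ineq} holds in $\{|u|<q/2\}$. So $u$ vanishes on any component of this set containing a point of infinite order. By continuity, such a component is all of $\Omega$.
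\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
A local minimizer solves the equation in the open set $\{|u|<q\}$. By the argument just given, it suffices to consider solutions. These belong to $C^1\cap W^{2,2}_{\mathrm{loc}}$. We make the above reductions with $G_1$ in place of $G$, and take $\varphi$ as in \eqref{ode} with $p=1$ and $\tau\geq n$. As in \cite{ruland}, the nonlinear term will be integrated by parts.

Let $\nu=(n-2)/2$, $\mathcal A=\nu^2-\Delta_{\SF^{n-1}}$ and $w=e^{\varphi-\nu t}u$. Then
\[
w_{tt}-2\varphi'w_t+(\varphi'^2-\varphi'')w-\mathcal Aw=e^{\varphi-(2+\nu)t}\nabla W(u).
\]
With norms and integrals taken over $\SF^{n-1}$, set
\[
P(t):=\frac12\|w_t\|^2+\frac12(\varphi'^2-\varphi'')\|w\|^2-\frac12(\mathcal Aw,w)-e^{2\varphi-nt}\int W(u).
\]
Multiplying the equation by $w_t$, we obtain
\begin{align*}
P'={}&2\varphi'\|w_t\|^2+\big(\varphi'\varphi''-\tfrac12\varphi'''\big)\|w\|^2\\
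&+e^{2\varphi-nt}\int\big[(\varphi'-\nu)(u\cdot\nabla W(u)-2W(u))+2W(u)\big].
\end{align*}
Since $\Lambda'\leq\Lambda$, we have $\varphi'''\leq\varphi'\varphi''$. Thus, for a large fixed $A$, \eqref{split} and \eqref{ode} give
\[
P'\geq\tfrac14\varphi'\varphi''\|w\|^2-C\varphi'^3e^{-2\varphi}.
\]
By Caccioppoli's inequality, $\nabla u$ also vanishes to infinite order, and $W(u)\leq C|u|$. So $P$ is integrable on $(0,\infty)$, and tends to $0$ along a sequence. Moreover, $-P(0)$ is bounded above independently of $\tau$. Using \eqref{wint} we conclude that
\[
e^{2\tau}\int_{B_{1/e}}|u|^2\dd x\leq\int_0^\infty\varphi'\varphi''\|w\|^2\dd t\leq C_A\tau^4,
\]
and we let $\tau\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{th1} (ii) and \ref{th2} (ii)}\label{sec4}

Both examples come from one construction. Let $\theta\in\{\frac14,\frac12\}$, and assume that $I_\theta(G)<\infty$. We shall choose a small $\epsilon>0$, and then a large $\ell_0$. We put $q=e^{-\ell_0}$. The constants $C$, and those implied by $O(\cdot)$ and $\asymp$, do not depend on $\epsilon$ or $\ell_0$. For $\ell\geq1$ we set
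\begin{equation}\label{Dk}
K(\ell):=\ell^\theta\sqrt{\Lambda(\ell)},\qquad D(\ell):=\epsilon\inf_{s\geq\ell}\frac{K(s)}{\sqrt s},\qquad k(\ell):=\sqrt\ell\,D(\ell)\leq\epsilon K(\ell).
\end{equation}
On the circle where $|u|=e^{-\ell}$, the map $u$ will consist of three or four Fourier modes, with frequencies of order $k(\ell)$ and gaps at most of order $D(\ell)$.

\begin{lemma}\label{freq}
We have $\int_1^\infty\dd\ell/k(\ell)<\infty$. Moreover, there are positive integers $k_1<k_2<\dots$ and $\sigma_j\in\{0,1\}$ such that
\begin{equation}\label{rec}
k_{j+3}+k_j=(1+\sigma_j)k_{j+2}+(1-\sigma_j)k_{j+1},\qquad j\geq1,
\end{equation}
and such that, for large $j$, $k_j\asymp k(j^2)$ and $k_{j+1}-k_j\leq CD(j^2)$.
\end{lemma}

\begin{proof}
The function $K$ is increasing and $1/K$ is integrable, so $K(s)/s\to\infty$. Hence $D$ is positive, nondecreasing and unbounded. Also $D(2\ell)\leq CD(\ell)$, and
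\[
\int_1^\infty\frac{\dd\ell}{k(\ell)}\leq\frac C\epsilon\sum_{i\geq0}2^{i/2}\sum_{l\geq i}\frac{2^{l/2}}{K(2^l)}\leq\frac C\epsilon\sum_{l\geq0}\frac{2^l}{K(2^l)}<\infty .
\]

Let $d_1=d_2=1$. Given $S_j:=d_j+d_{j+1}$, put $\sigma_j=1$ if $S_j\leq D(j^2)$, and $\sigma_j=0$ otherwise. Then define $d_{j+2}:=d_j+\sigma_jd_{j+1}$. The integers $k_1=1$, $k_{j+1}=k_j+d_j$ satisfy \eqref{rec}.

Since $S_{j+1}=S_j+\sigma_jd_{j+1}$, induction gives $S_j\leq2\max(1,D(j^2))$. If $\sigma_j=\sigma_{j+1}=1$, then $S_{j+2}\geq2S_j$. As $D$ grows at most polynomially, some $\sigma_i$ vanishes. For large $j$, let $i\leq j$ be the last index with $\sigma_i=0$. Then
\[
S_j\geq2^{(j-i-2)/2}D(i^2),\qquad D(j^2)\leq C(1+j-i)^CD(i^2).
\]
Thus $S_j\asymp D(j^2)$ for large $j$, and summation gives $k_j\asymp jD(j^2)$.
\end{proof}

Let $\Gamma$ be the group of the sequences $\psi=(\psi_j)$ in $\R/2\pi\mathbb Z$ that satisfy the recurrence \eqref{rec}. Any three consecutive entries can be prescribed, and they determine $\psi$. Thus $\Gamma$ is a three dimensional torus. It contains $\mathbf ky:=(k_jy)_j$ for every $y\in\R$.

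We write $\R^m=\C^4\times\R^{m-8}$, with its real scalar product. We denote by $\mathbf e_j$ the canonical basis of $\C^4$, and by $U_j$ the complex coordinates of $U$, the index being read modulo $4$. For a sequence $a$ supported on four consecutive indices, we set
\[
a[\psi]:=\sum_ja_je^{\ii\psi_j}\mathbf e_j,\qquad\text{so that }|a[\psi]|=|a|.
\]
Fix a smooth $b:\R\to[0,1]$, equal to $1$ on $[-\frac74,\frac74]$ and supported in $[-\frac{15}8,\frac{15}8]$. We define a unit vector $c(\ell)=(c_j(\ell))_j$ by
\[
c_j(\ell):=b(\sqrt\ell-j)\Big(\sum_ib(\sqrt\ell-i)^2\Big)^{-1/2}.
\]
It is supported on at most four consecutive indices, $|c^{(i)}|\leq C_i\ell^{-i/2}$, and
\begin{equation}\label{large}
c_{J-1},\,c_J,\,c_{J+1}\geq\tfrac12\qquad\text{if }|\sqrt\ell-J|\leq\tfrac34 .
\end{equation}
Next, we define $N(\ell)>0$ and $t(\ell)<0$ by
\begin{equation}\label{N}
N^2(1+|c'|^2)=\sum_jk_j^2c_j^2+\Lambda,\qquad t(\ell):=-\int_\ell^\infty\frac{\dd s}{N(s)} .
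\end{equation}
We have $N^2\asymp k^2+\Lambda$, so the integral converges by Lemma \ref{freq}. For large $\ell_0$, $R:=e^{-t(\ell_0)}$ belongs to $(1,2)$. We set $u=0$ on $\overline{B_1}$, and
\begin{equation}\label{u}
u(x):=e^{-\ell}c(\ell)[\mathbf ky]\qquad\text{for }x=e^{-t(\ell)}(\cos y,\sin y),\quad\ell\geq\ell_0 .
\end{equation}
Each derivative of \eqref{u} is bounded by $e^{-\ell}$ times a polynomial in $\ell$. Hence $u\in C^\infty(\overline{B_R})$, and its zero set is $\overline{B_1}$.

For $U\neq0$, write $\ell(U)=-\log|U|$. Let $W_*$ be the radial potential given by
\[
W_*(0)=0,\qquad\nabla W_*(U)=\Lambda_*(\ell(U))\,U,\qquad\Lambda_*:=e^{2t}\big(\Lambda-\tfrac12\Lambda'\big).
\]
As $\ell\to\infty$, we have $\Lambda_*=(1+o(1))\Lambda$ and $\Lambda_*'=o(\Lambda)$. Consequently, as $U\to0$,
\begin{equation}\label{Wstar}
W_*(U)=\big(\tfrac12+o(1)\big)G(|U|),\qquad D^2W_*(U)=\Lambda(\ell(U))\big(\mathrm{Id}+o(1)\big).
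\end{equation}

\begin{lemma}\label{force}
For $1<|x|\leq R$ we have $\Delta u=\nabla W_*(u)+f$, where $f=e^{-\ell}\gamma(\ell)[\mathbf ky]$. The functions $\gamma_j$ are real and smooth, $\gamma_j$ vanishes outside the support of $c_j$, and
\begin{equation}\label{gamma}
\gamma\cdot(c'-c)=0,\qquad|\gamma|+|\gamma'|+|\gamma''|\leq C\,\frac{k^2+\Lambda}{\sqrt\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a=e^{-\ell}c$, and let a dot denote $\dd/\dd t=N\,\dd/\dd\ell$. Since $\Delta=e^{2t}(\partial_t^2+\partial_y^2)$, the formula for $\Delta u$ holds with
\[
e^{-\ell}\gamma_j=e^{2t}(\ddot a_j-k_j^2a_j)-\Lambda_*a_j .
\]
The definition of $N$ says that $\sum_j(\dot a_j^2-k_j^2a_j^2)=e^{-2\ell}\Lambda$. Differentiating in $\ell$, we get
\[
e^{2t}\sum_j(\ddot a_j-k_j^2a_j)a_j'=-e^{-2\ell}\Lambda_*=\Lambda_*\,a\cdot a' .
\]
This is the identity in \eqref{gamma}.

Now fix $J$ with $|\sqrt\ell-J|<1$. Since $e^\ell\ddot a=N^2(c''-2c'+c)+NN'(c'-c)$, we can write $\gamma=\tilde\gamma+\lambda c$, where $\lambda$ is a scalar and
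\[
\tilde\gamma_j=e^{2t}\big[N^2(c_j''-2c_j')+NN'c_j'-(k_j^2-k_J^2)c_j\big].
\]
For the indices involved, $|k_j^2-k_J^2|\leq CkD=Ck^2/\sqrt\ell$. The derivatives of $N^2$ of order at most three are $O(N^2)$. So $\tilde\gamma$ satisfies the bound in \eqref{gamma}. The identity in \eqref{gamma} gives $\lambda=\tilde\gamma\cdot(c'-c)$, and the bound for $\gamma$ follows.
\end{proof}

The identity in \eqref{gamma} means that the remaining force $f$ is normal to
\[
\Sigma:=\{e^{-\ell}c(\ell)[\psi]:\ \ell\geq\ell_0,\ \psi\in\Gamma\},
\]
a set containing all the nonzero values of $u$. When $\theta=\frac14$, it is small enough to be the gradient of a perturbation of $W_*$ that preserves convexity.

\begin{proof}[Proof of Theorem \ref{th2} (ii)]
Let $\theta=\frac14$. For an integer $J$, let $O_J$ be the set of those $U\in\overline{B_q}\setminus\{0\}$ for which $|\sqrt{\ell(U)}-J|<\frac34$ and $|U_j|>|U|/4$ for $j=J-1,J,J+1$. For $U\in O_J$, let $\psi(U)\in\Gamma$ be determined by $\psi_j=\arg U_j$ for these three indices. By \eqref{rec}, each $e^{\ii\psi_j(U)}$ with $|j-J|\leq2$ is a monomial of bounded degree in the three quotients $U_i/|U_i|$ and their conjugates. With $\ell=\ell(U)$, we set
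\[
P_J(U):=e^{-\ell}c(\ell)[\psi(U)],\qquad F_J(U):=e^{-\ell}\gamma(\ell)[\psi(U)] .
\]
Then $P_J(U)=U$ on $\Sigma\cap O_J$. The range of $DP_J$ lies in the span of $(c'-c)[\psi]$ and of the vectors $\ii c_je^{\ii\psi_j}\mathbf e_j$. By \eqref{gamma}, it is orthogonal to $F_J$.

Choose $\zeta\in C_c^\infty(-\frac34,\frac34)$ with $\sum_J\zeta(\cdot-J)=1$. Choose also a smooth $\chi$, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac12,1]$. We define
\[
W_1(U):=\sum_J\zeta\big(\sqrt{\ell(U)}-J\big)\prod_{|j-J|\leq1}\chi\Big(\frac{|U_j|}{|U|}\Big)\ F_J(U)\cdot\big(U-P_J(U)\big),
\]
and $W_1(0)=0$. This function is smooth away from $0$. By \eqref{large} and the orthogonality above, $\nabla W_1(u)=f$ for $|x|>1$. Since $k^2\leq\epsilon^2\sqrt\ell\,\Lambda$, the bound in \eqref{gamma} gives
\[
|D^iW_1(U)|\leq C(\epsilon^2+\ell_0^{-1/2})\,\Lambda(\ell(U))\,|U|^{2-i},\qquad i=0,1,2 .
\]
In view of \eqref{Wstar}, if $\epsilon$ is small and $\ell_0$ is large, then $W:=W_*+W_1$ is of class $C^1$ and satisfies \eqref{hess} and $G/4\leq W\leq G$. In particular it is convex. Its radial derivative at $U$ is at least $(1-\delta)|U|\Lambda(\ell(U))\geq G'(|U|)/4\geq0$, so $\mathbf{H_3}$ holds with $W_{\mathrm{rad}}=G/4$. Finally, $\Delta u=\nabla W(u)$ in $B_R$, and by convexity $u$ is the only minimizer with its boundary data.
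\end{proof}

From now on $\theta=\frac12$. With $\ell_0\geq\epsilon^{-2}$, \eqref{Dk} and \eqref{gamma} give
\begin{equation}\label{scales}
D=\epsilon\sqrt\Lambda,\qquad\eta:=\frac{\sqrt\Lambda}k=\frac1{\epsilon\sqrt\ell}\leq1,\qquad|\gamma|\leq CkD,\qquad|\gamma\cdot c|=|\gamma\cdot c'|\leq CD^2 .
\end{equation}
The force may now be much larger than $\Lambda|u|$. We produce it by giving the potential a narrow groove along $\Sigma$. Let $T_\ell:=\{c(\ell)[\psi]:\psi\in\Gamma\}$, and
\begin{equation}\label{groove}
W_2(U):=G(|U|)\min\Big\{1,\ \frac{\dist(U/|U|,T_\ell)}{\eta(\ell)}\Big\},\qquad\ell=\ell(U),
\end{equation}
with $W_2(0)=0$. The next lemma is the reason why $u$ is a global minimizer. It uses the fast oscillation of $f$ on each circle.

\begin{lemma}\label{circle}
Fix $\ell\geq\ell_0$, and regard $u$ and $f$ as functions of $y\in\R/2\pi\mathbb Z$. For every $v\in W^{1,2}(\R/2\pi\mathbb Z;\R^m)$ with $|u+v|\leq q$,
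\[
\Big|\int f\cdot v\,\dd y\Big|\leq C\epsilon\int\Big[|v_y|^2+\Lambda(\ell)\min(|v|,e^{-\ell})^2+W_2(u+v)\Big]\dd y .
\]
\end{lemma}

\begin{proof}
We multiply $u$, $v$ and $f$ by $e^\ell$, without changing their names, and we denote by $Q$ the integrand on the right multiplied by $e^{2\ell}$. Thus $u=c[\mathbf ky]$, $f=\gamma[\mathbf ky]$, and $Q\geq|v_y|^2+\Lambda\min(|v|,1)^2$.

We only consider the four indices $\lfloor\sqrt\ell\rfloor-1\leq j\leq\lfloor\sqrt\ell\rfloor+2$. They contain the support of $c(\ell+s)$ for $|s|\leq1$. Let $J$ be an integer nearest to $\sqrt\ell$. We denote by $\pi_r$ the nearest point projection onto the closed ball of radius $r$. Both $\pi_r$ and $\mathrm{id}-\pi_r$ are $1$-Lipschitz.

\emph{Step 1: truncations.} Let $\hat v=\pi_1v$. We have $f=F_y$ for a periodic $F$ with $|F|\leq CD$. Hence
\begin{equation}\label{s1}
\Big|\int f\cdot(v-\hat v)\Big|\leq C\epsilon\sqrt\Lambda\int_{\{|v|>1\}}|v_y|\leq C\epsilon\int Q .
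\end{equation}
Let $\Pi$ be the orthogonal projection of $\C^4$ onto $(\C c)^\perp$; it is a real matrix. We set
\[
z:=(e^{-\ii k_jy}\hat v_j)_j,\qquad w:=\Pi z,\qquad\hat w:=\pi_\eta w ,
\]
so that $f\cdot\hat v=\gamma\cdot\re z$. Since $|k_j-k_J|\leq CD$, we have $|(e^{\ii k_Jy}w)_y|\leq C\sqrt Q$. As $\pi_\eta$ commutes with multiplication by $e^{\ii k_Jy}$, it follows that
\begin{equation}\label{rot}
\hat w_y=-\ii k_J\hat w+O(\sqrt Q),\qquad(w-\hat w)_y=-\ii k_J(w-\hat w)+O(\sqrt Q)\mathbf 1_{\{|w|>\eta\}}.
\end{equation}

\emph{Step 2: the shape of the groove.} Let $\delta_0>0$ be a small constant, independent of $\epsilon$. At a point where $|v|\leq\delta_0$, write $|u+v|=e^{-s}$. Let $e^{-s}c(\ell+s)[\mathbf ky+\psi]$, with $\psi\in\Gamma$, be a point of $e^{-s}T_{\ell+s}$ nearest to $u+v$, and let $d$ be its distance from $u+v$. Then $|s|+d\leq C|v|$.

By \eqref{large}, the phases $\psi_{J-1},\psi_J,\psi_{J+1}$ have real representatives of size $O(|v|)$. By \eqref{rec}, the fourth phase is a combination of these, with bounded integer coefficients whose sum is $1$. Thus we can write $\psi_j=\vartheta+\beta_j$, with
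\[
\beta_J=0,\qquad|\vartheta|+|\beta|\leq C|v|,\qquad|\beta|\leq C(|\beta_{J-1}|+|\beta_{J+1}|),
\]
and
\begin{equation}\label{param}
c_j+z_j=e^{-s}c_j(\ell+s)e^{\ii(\vartheta+\beta_j)}+O(d).
\end{equation}
We apply $\Pi$ to \eqref{param}. Since $\Pi c=0$ and $|c'|\leq C\eta$, we find
\[
w=\ii\,\Pi(c_j\beta_j)_j+O\big(|v||\beta|+d+\eta|v|\big).
\]
The vector $\Pi(c_j\beta_j)_j=(c_j(\beta_j-\bar\beta))_j$, where $\bar\beta=\sum c_j^2\beta_j$, is real. Its norm is comparable to $|\beta|$, by \eqref{large} and $\beta_J=0$. For small $\delta_0$ we deduce that
\begin{equation}\label{geo}
|\beta|\leq C(|w|+d+\eta|v|),\qquad|\re\hat w|\leq C\delta_0|\hat w|+C(d+\eta|v|),
\end{equation}
with $C$ independent of $\delta_0$. Let $Z:=\{y:|v|\leq\delta_0,\ d\leq\eta\}$. By \eqref{groove} and $k\eta=\sqrt\Lambda$,
\begin{equation}\label{Qlow}
k^2d^2\leq k\sqrt\Lambda\,d\leq CQ\ \text{ on }Z,\qquad\Lambda\leq C\delta_0^{-2}Q\ \text{ outside }Z.
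\end{equation}

\emph{Step 3: control of $\hat w$.} By \eqref{rot},
\[
(\re\hat w\cdot\im\hat w)_y=k_J\big(|\im\hat w|^2-|\re\hat w|^2\big)+O(|\hat w|\sqrt Q).
\]
We integrate this over the circle. Then we use \eqref{geo} and \eqref{Qlow} on $Z$, and $k^2|\hat w|^2\leq\Lambda$ outside $Z$:
\[
\int k^2|\hat w|^2\leq C\int\big(k^2|\re\hat w|^2+Q\big)\leq C\delta_0^2\int k^2|\hat w|^2+C\delta_0^{-2}\int Q .
\]
We now fix $\delta_0$ so small that the first term on the right is absorbed. Setting $\tilde Q:=Q+k^2|\hat w|^2$, we obtain
\begin{equation}\label{s3}
\int\tilde Q\leq C\int Q .
\end{equation}

\emph{Step 4: the work of the force.} We integrate the second equation of \eqref{rot}. Since $k|\hat w|=\sqrt\Lambda$ where $|w|>\eta$, this gives
\begin{equation}\label{s4}
\Big|\int\gamma\cdot\re(w-\hat w)\Big|\leq CD\int_{\{|w|>\eta\}}\sqrt Q\leq C\epsilon\int\tilde Q .
\end{equation}
What remains of $f\cdot\hat v$ is
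\[
Y:=\gamma\cdot\re(z-w+\hat w)=(\gamma\cdot c)(c\cdot\re z)+\gamma\cdot\re\hat w .
\]
By \eqref{scales}, $|Y|\leq CD^2+CkD\eta\leq C\epsilon\Lambda$. Hence $|Y|\leq C\epsilon\tilde Q$ outside $Z\cap\{|w|\leq\eta\}$.

On $Z\cap\{|w|\leq\eta\}$ we have $Y=\gamma\cdot\re z$. Put $h(s):=e^{-s}\gamma(\ell)\cdot c(\ell+s)$. Then \eqref{param} gives
\[
Y=h(s)\cos\vartheta-h(0)+O\big(kD(|v||\beta|+d)\big).
\]
By \eqref{gamma}, $h'(0)=0$. By \eqref{scales} and $kD/\sqrt\ell=D^2$, we have $|h|+|h''|\leq CD^2$ on $[-1,1]$. Therefore, in view of \eqref{geo} and \eqref{Qlow},
\[
|Y|\leq C\epsilon\big(\Lambda|v|^2+k^2|\beta|^2+k\sqrt\Lambda\,d\big)\leq C\epsilon\tilde Q
\]
on this set too. Together with \eqref{s1}, \eqref{s3} and \eqref{s4}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} (ii)]
Let $W:=W_*+W_2$. This potential is Lipschitz, and $G/4\leq W\leq2G$ by \eqref{Wstar}. We check $\mathbf{H_3}$ along a ray $U=e^{-\ell}\xi$, $|\xi|=1$. The function $\dist(\xi,T_\ell)$ is locally Lipschitz in $\ell$, with derivative at most $|c'|\leq C\epsilon\eta$. Hence, almost everywhere,
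\[
\frac{\dd W_2}{\dd\ell}\leq\Big(C\epsilon+\frac1{2\ell}\Big)G,\qquad\frac{\dd}{\dd\ell}\Big(W_*-\frac G4\Big)=-\Big(\frac12+o(1)\Big)G .
\]
So $\mathbf{H_3}$ holds with $W_{\mathrm{rad}}=G/4$, if $\epsilon$ is small and $\ell_0$ is large.

Let $v\in W_0^{1,2}(B_R;\R^m)$ with $|u+v|\leq q$, and set $f=0$ on $\overline{B_1}$. Since $W_2(u)=0$, Lemma \ref{force} gives
\[
E_{B_R}(u+v)-E_{B_R}(u)=\int_{B_R}\Big[\frac12|\nabla v|^2+\mathcal R+W_2(u+v)-f\cdot v\Big],
\]
where $\mathcal R:=W_*(u+v)-W_*(u)-\nabla W_*(u)\cdot v$. By \eqref{Wstar}, $W_*$ is convex, and $D^2W_*(U)\geq C^{-1}\Lambda(\ell)\,\mathrm{Id}$ for $0<|U|\leq2e^{-\ell}$. Thus $\mathcal R\geq0$ everywhere, and $\mathcal R\geq C^{-1}\Lambda(\ell)\min(|v|,e^{-\ell})^2$ where $|u|=e^{-\ell}$. Also $|\nabla v|^2\geq|v_y|^2/4$, because $R<2$. We apply Lemma \ref{circle} on almost every circle of radius in $(1,R)$. For small $\epsilon$ it yields
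\[
E_{B_R}(u+v)-E_{B_R}(u)\geq\frac14\int_{B_R}|\nabla v|^2 .
\]
Hence $u$ is a dead core minimizer.
\end{proof}

\section{Carleman estimate and construction of the weights}\label{sec5}

The divergence of $I_\theta(G)$ enters the proofs of section \ref{sec3} only through the following lemma.

\begin{lemma}\label{weight}
Let $G$ be admissible, $p\in\{1,2\}$, $I_{1/(2p)}(G)=\infty$ and $A\geq1$. For all sufficiently large $\tau\geq8$, the solution of \eqref{ode} exists on $[0,\infty)$, $\varphi'$ is bounded, and
\begin{equation}\label{wprop}
\varphi'\geq\tau,\qquad0<\varphi''\leq\tfrac12\varphi'^2,\qquad\varphi''\varphi'e^\varphi\text{ is nondecreasing}.
\end{equation}
Moreover, with $C_A$ independent of $\tau$,
\begin{equation}\label{wint}
\int_0^\infty\varphi'^4e^{-2\varphi}\dd t\leq C_A\tau^4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $H(\ell):=\int_0^\ell\Lambda^p$, so that $C^{-1}\ell\Lambda^p\leq H\leq\ell\Lambda^p$. On the maximal interval of existence $[0,T)$,
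\begin{equation}\label{first}
\varphi'(t)^{2p}=\tau^{2p}+2pA\int_0^te^{-2ps}(H\circ\varphi)'(s)\dd s .
\end{equation}
Therefore $2pAe^{-2pt}H(\varphi)\leq\varphi'^{2p}\leq\tau^{2p}+2pAH(\varphi)$. The upper bound shows that $\varphi'\leq\tau+C_A(1+\varphi)^C$, and that $\varphi\to\infty$ as $t\to T$. The lower bound and \eqref{ode} show that
\begin{equation}\label{second}
\varphi''\leq C_0\,\varphi'^2/\varphi .
\end{equation}

We claim that for every $\delta\in(0,1)$ there is $t_1\in(0,T)$ with $\varphi'(t_1)<\delta\varphi(t_1)$. Otherwise $(\log H(\varphi))'\geq\varphi'/\varphi\geq\delta$ on $(0,T)$, whence
\[
\big(e^{-\delta t/2}H(\varphi)\big)'\geq\tfrac12e^{-\delta t/2}(H\circ\varphi)'\geq\tfrac12e^{-2pt}(H\circ\varphi)'.
\]
By \eqref{first}, we then have $\varphi'^{2p}\leq Me^{-\delta t/2}H(\varphi)$ where $\varphi\geq1$, for some constant $M$. This gives the contradiction
\[
I_{1/(2p)}(G)\leq\int_1^\infty\frac{\dd\ell}{H(\ell)^{1/(2p)}}\leq M^{1/(2p)}\int_0^\infty e^{-\delta t/(4p)}\dd t<\infty .
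\]

Take $\delta$ such that $2C_1\delta\leq1$ and $C_0\delta<1$, where $C_1$ is the constant in \eqref{adm}. For $t\geq t_1$, and as long as $\varphi'\leq2\varphi'(t_1)$, we have $\varphi\leq(1+2\delta(t-t_1))\varphi(t_1)$. Thus $\Lambda(\varphi)\leq e^{t-t_1}\Lambda(\varphi(t_1))$, and by \eqref{ode} and \eqref{second},
\[
\varphi''(t)\leq e^{-(t-t_1)}\varphi''(t_1)\leq C_0\delta\,e^{-(t-t_1)}\varphi'(t_1).
\]
So $\varphi'$ never reaches $2\varphi'(t_1)$. Hence $T=\infty$ and $\varphi'$ is bounded.

The inequality $\varphi''\leq\varphi'^2/2$ follows from \eqref{second} where $\varphi\geq2C_0$. Elsewhere it follows from \eqref{ode}, if $\tau$ is large. Next,
\[
\big(\log(\varphi''\varphi'e^\varphi)\big)'\geq(3-2p)\frac{\varphi''}{\varphi'}-2p+\varphi'\geq\frac{\varphi'}2-4\geq0 .
\]
Finally, \eqref{wint} follows from $\varphi'\leq\tau+C_A(1+\varphi)^C$ and $\varphi\geq t$.
\end{proof}

The Carleman estimate that we need is of a classical type. We include its proof, since it has to hold uniformly for all these weights.

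\begin{lemma}\label{carl}
Let $\varphi$ satisfy \eqref{wprop}, let $t=-\log|x|$, and let $\dd\mu=e^{2\varphi}|x|^{-2}\dd x$. For every $v\in W^{2,2}(B_1;\R^m)$ with compact support in $B_1\setminus\{0\}$,
\[
\int\varphi''\varphi'^2|v|^2\dd\mu\leq4\int|x|^4|\Delta v|^2\dd\mu .
\]
\end{lemma}

\begin{proof}
With $\nu=(n-2)/2$, we have $|x|^{2+\nu}\Delta v=(\partial_t^2-\nu^2+\Delta_{\SF^{n-1}})(|x|^\nu v)$. After expanding $|x|^\nu v$ in spherical harmonics, it suffices to prove that
\[
\int\varphi''\varphi'^2e^{2\varphi}g^2\dd t\leq4\int e^{2\varphi}(g''-\lambda^2g)^2\dd t
\]
for $\lambda\geq0$ and real $g$ with compact support in $(0,\infty)$. Let $g_1=g'-\lambda g$ and $w=e^\varphi g_1$. Then
\[
\int e^{2\varphi}(g''-\lambda^2g)^2=\int\big(w'+(\lambda-\varphi')w\big)^2\geq2\int(\lambda-\varphi')ww'=\int\varphi''e^{2\varphi}g_1^2 .
\]
By \eqref{wprop}, the function $\omega:=\varphi''\varphi'e^{2\varphi}$ satisfies $\omega'\geq\varphi'\omega$. Hence
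\[
-\int\omega gg_1=\frac12\int\omega'g^2+\lambda\int\omega g^2\geq\frac12\int\varphi''\varphi'^2e^{2\varphi}g^2 .
\]
The Cauchy--Schwarz inequality now gives $\int\varphi''\varphi'^2e^{2\varphi}g^2\leq4\int\varphi''e^{2\varphi}g_1^2$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agz} Alikakos, N. D., Gazoulis, D., Zarnescu, A.: Entire minimizers of Allen-Cahn systems with sub-quadratic potentials. arXiv:2106.07274

\bibitem{agez} Alikakos, N. D., Geng, Z., Zarnescu, A.: Asymptotic behavior of the free interface for entire vector minimizers in phase transitions. arXiv:2112.00796

\bibitem{benilan} B\'enilan, P., Brezis, H., Crandall, M.: A semilinear equation in $L^1(\R^N)$. Ann. Scuola Norm. Sup. Pisa (4) \textbf{2}, 523--555 (1975)

\bibitem{bk} Bourgain, J., Kenig, C. E.: On localization in the continuous Anderson-Bernoulli model in higher dimension. Invent. Math. \textbf{161}, 389--426 (2005)

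\bibitem{djs} De Silva, D., Jeon, S., Shahgholian, H.: The free boundary for a superlinear system. arXiv:2506.01607

\bibitem{dzz} Duyckaerts, T., Zhang, X., Zuazua, E.: On the optimality of the observability inequalities for parabolic and hyperbolic systems with potentials. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25}, 1--41 (2008)

\bibitem{fcz} Fern\'andez-Cara, E., Zuazua, E.: Null and approximate controllability for weakly blowing up semilinear heat equations. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{17}, 583--616 (2000)

\bibitem{fsv} Ferreri, L., Spolaor, L., Velichkov, B.: Unique continuation for nonlinear variational problems. arXiv preprint (2024)

\bibitem{gg} Giaquinta, M., Giusti, E.: Differentiability of minima of non-differentiable functionals. Invent. Math. \textbf{72}, 285--298 (1983)

\bibitem{hor} H\"ormander, L.: The Analysis of Linear Partial Differential Operators I. Springer (1983)

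\bibitem{kt} Koch, H., Tataru, D.: Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients. Comm. Pure Appl. Math. \textbf{54}, 339--360 (2001)

\bibitem{meshkov} Meshkov, V. Z.: On the possible rate of decay at infinity of solutions of second order partial differential equations. Math. USSR Sb. \textbf{72}, 343--361 (1992)

\bibitem{miller} Miller, K.: Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients. Arch. Rational Mech. Anal. \textbf{54}, 105--117 (1974)

\bibitem{plis} Pli\'s, A.: On non-uniqueness in Cauchy problem for an elliptic second order differential equation. Bull. Acad. Polon. Sci. \textbf{11}, 95--100 (1963)

\bibitem{pucci} Pucci, P., Serrin, J.: The strong maximum principle revisited. J. Differential Equations \textbf{196}, 1--66 (2004)

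\bibitem{ruland} R\"uland, A.: Unique continuation for sublinear elliptic equations based on Carleman estimates. J. Differential Equations \textbf{265}, 6009--6035 (2018)

\bibitem{smy} Smyrnelis, P.: A comparison principle for vector valued minimizers of semilinear elliptic energy, with application to dead cores. arXiv preprint (2021)

\bibitem{sw} Soave, N., Weth, T.: The unique continuation property of sublinear equations. SIAM J. Math. Anal. \textbf{50}, 3919--3938 (2018)

\bibitem{vaz} V\'azquez, J. L.: A strong maximum principle for some quasilinear elliptic equations. Appl. Math. Optim. \textbf{12}, 191--202 (1984)

\end{thebibliography}
\end{document}
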